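\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{Dn}[Tm]{Definition}
\newcommand{\BC}{\mathbb C}
\newcommand{\BD}{\mathbb D}
\newcommand{\BT}{\mathbb T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}}

\title{Weyl functions of general discrete skew selfadjoint canonical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The inverse problem for discrete skew selfadjoint canonical systems on the semi-axis is solved without a rationality assumption. The Weyl functions on the half plane $\Im\la<-1/2$ are precisely the matrices over a certain field, which contains all functions meromorphic in the lower half plane. Each of them comes from exactly one nondegenerate spin sequence, which is recovered explicitly. If the half plane is left unspecified, then in the square case every meromorphic function is a Weyl function, and any nondegenerate initial string of spins may be prescribed.
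\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The subject of this paper is the discrete skew selfadjoint canonical system
\begin{equation}\label{sys}
W_{n+1}(\la)-W_n(\la)=-\frac{i}{\la}S_nW_n(\la),\qquad W_0(\la)=I_d,\qquad n\ge0 .
\end{equation}
Here $d=m_1+m_2$ with $m_1,m_2\ge1$, and each \emph{spin} $S_n$ is unitarily equivalent to $J=\diag(I_{m_1},-I_{m_2})$. For $m_1=m_2=1$ this is the auxiliary system of the isotropic Heisenberg magnet.

Put $H_\delta=\{\la:\Im\la<-\delta\}$. An $m_1\times m_2$ matrix function $\vp$, meromorphic on $H_\delta$, is a \emph{Weyl function} of (\ref{sys}) on $H_\delta$ if, at each point of $H_\delta$ other than a pole,
\begin{equation}\label{weyl}
\sum_{n=0}^\infty\|W_n(\la)\Phi(\la)\|^2<\infty,\qquad \Phi:=\col(\vp,I_{m_2}).
\end{equation}
For $-\frac12\le\Im\la<0$ the norm of each solution is nondecreasing in $n$. Thus $H:=H_{1/2}$ is the largest half plane on which (\ref{weyl}) can hold.

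Kaashoek and Sakhnovich \cite[Theorems 0.4 and 0.5]{KS} proved, for $m_1=m_2$, that each strictly proper rational $\vp$ is the Weyl function on $H$ of a spin sequence from their class FG of finitely generated sequences. This sequence is unique within FG. We shall find all Weyl functions on $H$, and all spin sequences that produce them.

Inserting two consecutive spins $S,-S$ multiplies the later $W_n$ by $1+\la^{-2}$, so uniqueness needs a restriction. We call a spin sequence \emph{nondegenerate} if $\det(S_n+S_{n+1})\ne0$ for all $n$. For $m_1=m_2=1$ this says that no two neighbouring spins are opposite, which is the condition for the Heisenberg magnet equation to be defined.

The variable
\[
z=\frac{\la+i}{\la-i}
\]
identifies the lower half plane $\BC_-$ with the unit disc $\BD$, and $H$ with the disc $|z-\frac13|<\frac23$. We use the same symbol for a function of $\la$ and the corresponding function of $z$.

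\begin{Dn}
A scalar function $f$, meromorphic on $H$, belongs to the class $\cW$ if there are a closed disc $K\subset H$ free of poles, a number $c>0$, and functions $a_n,b_n$, holomorphic and bounded by $1$ in $\BC_-$, such that for large $n$
\[
\max_K|a_n|\ge e^{-o(n)},\qquad \max_K|a_nf-b_n|\le e^{-cn}.
\]
\end{Dn}

\begin{Pn}\label{field}
The class $\cW$ is a field. It contains every function meromorphic in $\BC_-\setminus E$, where $E$ is a relatively closed polar set disjoint from $H$. It does not contain $(\la+i/4)^{1/2}$.
\end{Pn}

The spins are recovered as follows. Near $z=0$ choose a holomorphic $d\times m_2$ function $F=\Phi C$, with $C$ square, such that $F(0)$ is injective. If $\vp$ has no pole at $z=0$, one may take $F=\Phi$. Put $F_0=F$ and
\begin{equation}\label{schur}
\begin{gathered}
Q_n=F_n(0)\big(F_n(0)^*F_n(0)\big)^{-1}F_n(0)^*,\qquad S_n=I_d-2Q_n,\\
F_{n+1}=\big(z^{-1}(I_d-Q_n)+Q_n\big)F_n .
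\end{gathered}
\end{equation}
We call $\{S_n\}$ the \emph{Schur sequence} of $\vp$. Let $T_n$ be the lower triangular block Toeplitz matrix, with $n\times n$ blocks, formed by the first $n$ Taylor coefficients of $F$ at $z=0$. The next two theorems solve the inverse problem on $H$.

\begin{Tm}\label{main}
For an $m_1\times m_2$ function $\vp$ meromorphic on $H$ the following are equivalent:

{\rm(a)} $\vp$ is a Weyl function on $H$ for some spin sequence;

{\rm(b)} $\vp$ is a Weyl function on $H$ for its Schur sequence;

{\rm(c)} all entries of $\vp$ belong to $\cW$;

{\rm(d)} $\log\det T_n^*T_n=o(n^2)$.
\end{Tm}

\begin{Tm}\label{uniq}
A system $(\ref{sys})$ has at most one Weyl function on $H$. A matrix $\vp$ over $\cW$ is its Weyl function on $H$ if and only if $W_n\Phi$ vanishes at $\la=-i$ to order at least $n-o(n)$. The Schur sequence of $\vp$ is the only nondegenerate spin sequence for which this happens.
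\end{Tm}

A Weyl function need not exist, as the sequence $S_n=(-1)^nJ$ shows when $m_1=m_2$. For the direct problem we have the following result.

\begin{Tm}\label{direct}
Let $\{S_n\}$ be nondegenerate, $\det(J+S_0)\ne0$, and $S_{n+1}-S_n\to0$. Then $(\ref{sys})$ has a Weyl function on $H$, and it extends meromorphically to $\BC_-$.
\end{Tm}

The general definition in \cite{KS,FKKS} asks for (\ref{weyl}) only on some half plane $H_\delta$. Our last theorem shows that the value $1/2$ in Theorem \ref{uniq} cannot be increased for all sizes at once. It also settles the inverse problem for the general definition in the square case treated in \cite{KS}.

\begin{Tm}\label{flex}
Let $m_1=m_2=m$.

{\rm(i)} For each $\delta>1/2$ there is an $m$ for which two different nondegenerate spin sequences have the Weyl function $0$ on $H_\delta$.

{\rm(ii)} For each $m\ge1$ and $\eta>0$ there is a $\delta>\eta$ with the following property. Given any $m\times m$ function $\vp$ meromorphic on $H_\eta$, every finite nondegenerate string of spins extends to a nondegenerate spin sequence for which $\vp$ is a Weyl function on $H_\delta$.
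\end{Tm}

We do not determine, for a fixed $m$, the exact value of $\delta$ at which uniqueness is lost.

Let us describe the related work. The rational theory of \cite{KS} was extended to rectangular $\vp$ in \cite{FKKS}, and uniqueness within FG was proved for that case in \cite{FKRS}. On a finite interval, with Weyl functions defined locally by linear fractional transformations, Sakhnovich \cite{Sa} recovered nondegenerate strings from Taylor coefficients; see also \cite{FKS}. The recursion (\ref{schur}) is a form of the layer stripping algorithm of nonlinear Fourier analysis \cite{Ts,AMT,ABOT}, where it is applied to Hardy space data. Thus the passage from Taylor coefficients to spins is known. What we add is its exact relation to (\ref{weyl}). The class $\cW$ is modelled on Gonchar's class of functions with rapid rational approximation \cite{Go}, and (d) is an analog of regularity in the sense of \cite{ST}. Lemma \ref{model} is a version of the Iwasawa decomposition of a loop group \cite{PS}. Commutators are used in Lemma \ref{shadow} as in the Solovay--Kitaev theorem \cite{DN}.

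Section 1 collects the preliminaries. Section 2 deals with the fundamental solution and the recursion (\ref{schur}). Proposition \ref{field} and Theorems \ref{main}--\ref{direct} are proved in Section 3, and Theorem \ref{flex} in Section 4.

\section{Preliminaries from function theory}

For a holomorphic matrix function $f$ the function $\log\|f\|$ is subharmonic. Let $f_n$ be holomorphic and locally uniformly bounded on a domain or a Riemann surface. We use three standard facts.

(P1) If $\|f_n\|\le e^{-cn}$ on one disc for large $n$, then the same holds on each compact set, with another $c>0$. This is the two constants theorem.

(P2) If $\limsup n^{-1}\log\|f_n\|\le-2c$ pointwise on an open set, then $\|f_n\|\le e^{-cn}$ on each of its compact subsets for large $n$. This is Hartogs' lemma.

(P3) Call a sequence $f_n$, holomorphic and contractive in $\BD$, \emph{large} if $\max_K\|f_n\|\ge e^{-o(n)}$ for some compact $K\subset\BD$. Then $n^{-1}\log\|f_n\|\to0$ in $L^1_{\rm loc}(\BD)$. Indeed, by \cite[Theorem 4.1.9]{Ho} each subsequence has a further subsequence converging in $L^1_{\rm loc}$ to a subharmonic $u\le0$ with $\max_Ku=0$, and so $u\equiv0$.

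By (P3), in the definition of a large sequence $K$ may be any closed disc, and products of large scalar sequences are large. For a large scalar sequence $a_n$ there are $\ve_n\to0$ such that
\begin{equation}\label{mean}
\frac1{2\pi}\int_0^{2\pi}\log|a_n(re^{i\theta})|\,d\theta\ge-\ve_nn\log\frac1r\qquad(0<r\le\tfrac14).
\end{equation}
For $r=1/4$ this holds because the circle mean dominates the area mean. For smaller $r$ it follows because the circle mean is nonpositive and convex in $\log r$ for $r<1$. In particular, the order of $a_n$ at $0$ is at most $\ve_nn$.

Finally, the functions holomorphic near a point, or near a closed disc, form a principal ideal domain. By the Smith normal form, each meromorphic $d\times m_2$ function $\Phi$ has zero upper block after multiplication from the left by a suitable holomorphic invertible $X$. In particular, $F=X^{-1}\col(0,I)$ can be used in (\ref{schur}). Any two choices of $F$ differ by a holomorphic invertible right factor, so they give the same spins.

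\section{The fundamental solution}

Put $P_n=(I+S_n)/2$ and $Q_n=(I-S_n)/2$. Then
\begin{equation}\label{WB}
W_n=\Big(\frac2{1+z}\Big)^nB_n,\qquad B_n(z)=(P_{n-1}+zQ_{n-1})\cdots(P_0+zQ_0).
\end{equation}
The polynomial $B_n$ is contractive in $\BD$ and unitary on the circle $\BT$, and $\det B_n=z^{m_2n}$. Note that $H=\{z:|2z|<|1+z|\}$.

The maps $Q_n:\im Q_{n+1}\to\im Q_n$ and $P_n:\im P_{n+1}\to\im P_n$ are the diagonal blocks of a unitary operator. Hence their determinants have the same modulus $c_n\le1$. The matrix $(S_n+S_{n+1})/2$ acts as $P_n$ on $\im P_{n+1}$ and as $-Q_n$ on $\im Q_{n+1}$. So nondegeneracy means that all $c_n>0$. In that case $P_{n+1}$ is injective on $\im P_n$.

\begin{La}\label{Lschur}
The Schur sequence is well defined and nondegenerate, and $B_nF=z^nF_n$. It is the only nondegenerate sequence such that $B_nF=O(z^{\nu_n})$ with $\nu_n\to\infty$. The numbers $\tau_n=\det F_n(0)^*F_n(0)$ are nondecreasing, and
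\begin{equation}\label{tau}
\|\wedge^{m_1}B_n(0)\|^2=\frac{\tau_0}{\tau_{n-1}},\qquad \det T_n^*T_n=\tau_0\tau_1\cdots\tau_{n-1}.
\end{equation}
\end{La}

\pf{Proof}
Since $P_nF_n(0)=0$, the function $F_{n+1}$ is holomorphic, and $Q_nF_{n+1}(0)=F_n(0)$. Hence $F_{n+1}(0)$ is injective, $c_n>0$, and $\tau_n=c_n^2\tau_{n+1}$. As $\|\wedge^{m_1}B_n(0)\|=c_0\cdots c_{n-2}$, the first formula in (\ref{tau}) follows. The equality $B_nF=z^nF_n$ is immediate.

Let a nondegenerate sequence satisfy $B_nF=O(z^{\nu_n})$, $\nu_n\to\infty$, and agree with the Schur sequence in its first $j$ terms. For large $n$ we get $P_{n-1}\cdots P_jF_j(0)=0$. Thus $P_jF_j(0)=0$, and $S_j$ is also given by (\ref{schur}).

For the last formula we may replace $F$ by a Taylor polynomial of high degree. In the Hardy space $\mathcal H=H^2(\BC^d)$ put $L_n=z^nB_n^{-1}\mathcal H$. Counting dimensions, we see that the columns of $F,zF,\dots,z^{n-1}F$ form a basis of $L_n/z^n\mathcal H$. Their Gram matrix is $T_n^*T_n$. The columns of $zF,\dots,z^{n-1}F$ span $zL_{n-1}/z^n\mathcal H$ and have Gram matrix $T_{n-1}^*T_{n-1}$. The unitary map $z^{-n}B_n:L_n\to\mathcal H$ sends $F$ to $F_n$, and $zL_{n-1}$ onto $(P_{n-1}+zQ_{n-1})\mathcal H$. The orthogonal complement of the latter space consists of the constants in $\im Q_{n-1}$. The projection of $F_n$ onto it is $F_{n-1}(0)$. So the ratio of the two Gram determinants is $\tau_{n-1}$. $\Box$

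\medskip
The next lemma holds for all spin sequences.

\begin{La}\label{wronski}
Let $[\alpha_k\ \ \beta_k]$, with $\alpha_k$ square, consist of any $m_1$ rows of $B_k$, and put $a_k=\det\alpha_k$. At the points of $H$ where $\vp$ is holomorphic,
\begin{gather}
\|a_k\vp+(\adj\alpha_k)\beta_k\|\le\|B_k\Phi\|,\label{w1}\\
|a_k|\,\|B_n\Phi\|\le2|z|^n+\|B_k\Phi\|\qquad(n\le k).\label{w2}
\end{gather}
\end{La}

\pf{Proof}
The adjugate of a contraction is a contraction, which gives (\ref{w1}). Put $N=\col(-(\adj\alpha_k)\beta_k,\,a_kI)$. By (\ref{w1}) we have $\|a_k\Phi-N\|\le\|B_k\Phi\|$. Each entry of $B_nN$ is a minor of order $m_1+1$ of the matrix formed by $[\alpha_k\ \ \beta_k]$ and one row of $B_n$. That matrix is a polynomial left multiple of $B_n$. All minors of order $m_1+1$ of $P_j+zQ_j$ are divisible by $z$, so the Cauchy--Binet formula gives $B_nN=O(z^n)$. Since $\|B_nN\|\le2$ in $\BD$, the Schwarz lemma yields (\ref{w2}). $\Box$

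\section{Weyl functions: direct and inverse problems}

The proofs rest on two lemmas. The first one turns exponential decay into vanishing at $z=0$. The second one goes in the opposite direction.

\begin{La}\label{decay}
Let $\vp$ be meromorphic on $H$, and let a spin sequence be such that

{\rm(A)} the sequence $\wedge^{m_1}B_n$ is large;

{\rm(B)} $\|B_n\Phi\|\le e^{-cn}$ on some disc in $H$, for some $c>0$ and large $n$.

\noindent Then the entries of $\vp$ belong to $\cW$, no other function satisfies {\rm(B)}, and $B_n\Phi=O(z^{n-o(n)})$.
\end{La}

\pf{Proof}
By (P1), condition (B) holds on each closed disc $K\subset H$ free of poles. Fix such a $K$. By (A) we can choose the rows $[\alpha_n\ \ \beta_n]$ so that one of their maximal minors has maximum modulus at least $e^{-o(n)}$ on $K$. Since
\[
[\alpha_n\ \ \beta_n]=\alpha_n[I\ \ {-\vp}]+[0\ \ \alpha_n\vp+\beta_n],
\]
all these minors are $O(|a_n|+e^{-cn})$ on $K$. Hence $a_n$ is large, and (\ref{w1}) shows that the entries of $\vp$ are in $\cW$. If $\widetilde\vp$ also satisfies (B), then $a_n(\vp-\widetilde\vp)$ is exponentially small on a disc. By (P3) this forces $\vp=\widetilde\vp$.

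Choose $\nu\ge0$ and $r_0\le1/4$ so that $z^\nu\Phi$ is holomorphic for $|z|\le r_0$, and put $y_n=z^\nu B_n\Phi$. By (P1) there are integers $L\ge8$ and $n_0\ge4$ such that, with $r=r_0$,
\begin{equation}\label{ind}
\|y_n(z)\|\le r^{n/L}\qquad(|z|\le r,\ n\ge n_0).
\end{equation}
We may assume that $L\ve_{Ln}\le1/4$ for $n\ge n_0$, where $\ve_n$ is as in (\ref{mean}).

We claim that (\ref{ind}) for some $r\le r_0$ implies (\ref{ind}) for $r^2$. By (\ref{w2}) with $k=Ln$ we have $|a_{Ln}|\,\|y_n\|\le3r^n$ on $|z|=r$. In view of (\ref{mean}), the mean of $\log\|y_n\|$ over this circle is at most
\[
\log3+n\log r-\frac n4\log r\le\frac n2\log r .
\]
Now $\log\|y_n\|\le0$ in the disc $|z|\le r$, and the Poisson kernel of this disc is at least $1/2$ for $|z|\le r^2$. So $\|y_n\|\le r^{n/4}\le(r^2)^{n/L}$ for $|z|\le r^2$, as claimed.

Thus (\ref{ind}) holds for arbitrarily small $r$, and $y_n$ vanishes at $0$ to order at least $n/L$. Using (\ref{w2}) once more, we get $a_{Ln}y_n=O(z^n)$. The order of $a_{Ln}$ at $0$ is $o(n)$, and the lemma follows. $\Box$

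\begin{La}\label{vanish}
Let the entries of $\vp$ belong to $\cW$, and let $B_n\Phi=O(z^{\nu_n})$, where $n-o(n)\le\nu_n\le n$. Then
\begin{equation}\label{sharp}
\|B_n\Phi\|\le|z|^ne^{o(n)}
\end{equation}
uniformly on compact subsets of $H\setminus\{0\}$ free of poles. In particular, $\vp$ is a Weyl function on $H$.
\end{La}

\pf{Proof}
Let $K\subset H$ be a closed disc with $0$ in its interior. Let $q$ be a polynomial, vanishing only at poles of $\vp$, such that $q\Phi$ is holomorphic on $K$. Multiply the sequences $a_k$ belonging to the entries of $\vp$, and use (P1). We obtain a large scalar sequence $a_k$ and uniformly bounded holomorphic matrix functions $N_k$ on $\BD$ such that
\[
\|q(a_k\Phi-N_k)\|\le e^{-ck}\quad\mbox{on }K .
\]
By (P3) we can choose $k=k(n)$ so that $k/n\to\infty$ and still $n^{-1}\log|a_k|\to0$ in $L^1_{\rm loc}$.

The functions $g_n=qB_nN_k$ are uniformly bounded in $\BD$. On $K$ they differ by at most $e^{-ck}$ from $a_kqB_n\Phi=O(z^{\nu_n})$. By Cauchy's estimates, the Taylor polynomial $p_n$ of $g_n$ of degree $\nu_n-1$ is bounded in $\BD$ by $C^ne^{-ck}$. This tends to zero faster than any exponential in $n$. By the Schwarz lemma, $z^{-\nu_n}(g_n-p_n)$ is uniformly bounded in $\BD$. It follows that $a_kz^{-\nu_n}qB_n\Phi$ is uniformly bounded on $\partial K$, and hence on $K$.

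Apply the sub-mean inequality over small discs to $\log\|z^{-\nu_n}qB_n\Phi\|$. The averages of $\log|a_k|$ are $o(n)$, so this function is at most $o(n)$ on compact subsets of the interior of $K$. This proves (\ref{sharp}). Now (\ref{weyl}) follows from (\ref{WB}), since $|2z|<|1+z|$ on $H$. If $0$ is not a pole, the series at $z=0$ terminates. $\Box$

\pf{Proof of Theorems \ref{main} and \ref{uniq}}
Let $\vp$ be a Weyl function on $H$ for some spin sequence. At each point $z\in H$ other than a pole,
\[
\|B_n(z)\Phi(z)\|\le C(z)\,|(1+z)/2|^n .
\]
By (P2) this gives (B). Since $\Phi^*\Phi\ge I$, the $m_2$ smallest singular values of $B_n(z)$ satisfy the same bound. The product of all singular values is $|z|^{m_2n}$, and so
\[
\|\wedge^{m_1}B_n(z)\|\ge C(z)^{-m_2}\Big|\frac{2z}{1+z}\Big|^{m_2n}.
\]
We may take $z$ arbitrarily close to the point $-1/3\in\partial H$, where $|2z|=|1+z|$. Hence (A) holds with the compact set $|z|\le1/2$. Lemma \ref{decay} now gives the implication (a)$\Rightarrow$(c), the uniqueness of the Weyl function, and the necessity of the vanishing condition in Theorem \ref{uniq}. Its sufficiency is Lemma \ref{vanish}.

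For the Schur sequence $B_n\Phi=z^nF_nC^{-1}$, so it satisfies the vanishing condition. By Lemma \ref{Lschur} no other nondegenerate sequence does. This proves Theorem \ref{uniq} and (c)$\Rightarrow$(b). The implication (b)$\Rightarrow$(a) is trivial.

As $\tau_n$ is nondecreasing, (\ref{tau}) shows that (d) is equivalent to $\log\tau_n=o(n)$. If (c) holds, then (\ref{sharp}) on a small circle about $0$ gives $\|F_n(0)\|\le e^{o(n)}$, and (d) follows. Conversely, (d) and (\ref{tau}) give (A) for the Schur sequence. Condition (B) follows from the Schwarz lemma applied to $B_nF=O(z^n)$ near $0$. So (c) holds by Lemma \ref{decay}. $\Box$

\pf{Proof of Proposition \ref{field}}
Let $f,f'\in\cW$, with pairs $(a_n,b_n)$ and $(a_n',b_n')$. By (P1) and (P3) any closed disc free of poles may serve as $K$. The pair $\frac12(a_na_n',\,a_n'b_n+a_nb_n')$ works for $f+f'$, and $(a_na_n',\,b_nb_n')$ works for $ff'$. If $f\not\equiv0$, then $b_n$ is large, and $(b_n,a_n)$ works for $1/f$. Constants obviously belong to $\cW$. Thus $\cW$ is a field.

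Let $\vp$ be scalar and meromorphic in $\BD\setminus E$, and take its Schur sequence. Let $\Omega\ni0$ be a relatively compact subdomain of $\BD\setminus E$, with Green function $g_\Omega$ having its pole at $0$. Choose a polynomial $q$, vanishing only at poles, with $q\Phi$ holomorphic on $\overline\Omega$. Then $qB_n\Phi=O(z^n)$, and the maximum principle gives $\|qB_n\Phi\|\le Ce^{-ng_\Omega}$. Since $E$ is polar, $g_\Omega$ increases to $\log(1/|z|)$ as $\Omega$ exhausts $\BD\setminus E$. Hence (\ref{weyl}) holds on $H$, and $\vp\in\cW$ by Theorem \ref{main}.

Suppose that $f=(\la+i/4)^{1/2}\in\cW$. Apply (P1) to $a_nf-b_n$ on the Riemann surface of $f$ over $\BC_-$. Then $-a_nf-b_n$ is also exponentially small on $K$. So is $a_nf$, which is impossible. $\Box$

\pf{Proof of Theorem \ref{direct}}
We can write $S_n=U_nJU_n^*$ with unitary $U_n$ such that $V_n:=U_n^*U_{n+1}\to I$. Let $V_n[\psi]$ denote the linear fractional transform of $\psi$ with coefficient matrix $V_n$. Fix $r<1$. For $n\ge N(r)$ the map $\psi\mapsto zV_n[\psi]$ preserves the class of holomorphic $m_1\times m_2$ contractions on $|z|<r$. By Montel's theorem and a diagonal argument, this class contains functions $\psi_n$, $n\ge N=N(r)$, with $\psi_n=zV_n[\psi_{n+1}]$. This means that
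\[
(P_n+zQ_n)U_n\col(\psi_n,I)=zU_{n+1}\col(\psi_{n+1},I)\,C_n
\]
with holomorphic invertible $C_n$. Hence $F=z^NB_N^{-1}U_N\col(\psi_N,I)$ is holomorphic for $|z|<r$ and satisfies $B_nF=O(z^n)$ for $n\ge N$.

By nondegeneracy, $F(0)=Q_0\cdots Q_{N-1}U_N\col(0,I)$ has image $\im Q_0$. Its lower block is invertible because $\det(J+S_0)\ne0$. So $F$ defines a function $\vp_r$, meromorphic for $|z|<r$ and holomorphic at $0$, with $B_n\Phi_r=O(z^n)$. If $\vp_r-\vp_{r'}$ had a leading Taylor coefficient $x\ne0$, we would get $P_{n-1}\cdots P_0\col(x,0)=0$ for large $n$. This contradicts nondegeneracy and $\det(J+S_0)\ne0$. Thus the $\vp_r$ define one meromorphic function on $\BD$. It remains to apply Proposition \ref{field} and Theorem \ref{uniq}. $\Box$

\section{Smaller half planes}

In this section $m_1=m_2=m$. We write $\la=x-iy$ and use the harmonic function $h=\Im(1/\la)=y/|\la|^2$.

\pf{Proof of Theorem \ref{flex}(i)}
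Choose $m$ so that $c:=2(m-2)/m-1/\delta>0$. Let $\pi_n$ be an $m$-periodic sequence of orthogonal projections of rank one in $\BC^m$, and put $S_n=\diag(I-2\pi_n,\,2\pi_n-I)$. This is a spin sequence, and it is nondegenerate if all $\pi_n\pi_{n+1}\ne0$. Let $T$ be the lower right block of $W_m$.

If the $\pi_n$ run through the coordinate projections, then $T=tI$ with $t=(1+i/\la)^{m-1}(1-i/\la)$. The inequality of the arithmetic and geometric means gives
\[
|t|^{2/m}\le1+|\la|^{-2}-\frac{2(m-2)}m\,h\le1-ch\quad\mbox{on }H_\delta .
\]
In general $T^*T$ is a polynomial in $1/\la$ and $1/\bar\la$ whose values for real $\la$ do not depend on the $\pi_n$. So a small perturbation of the $\pi_n$ changes $T^*T$ by at most $ch/2$ on $H_\delta$. Choose it so that all $\pi_n\pi_{n+1}\ne0$. Then $\|T\|<1$ on $H_\delta$, and $0$ is a Weyl function. It is also a Weyl function for $S_n\equiv J$. $\Box$

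\medskip
For part (ii) we need two lemmas. They allow us to work with products of elementary matrices in place of spins.

Let $\cA$ be the algebra of functions holomorphic near $\overline\BD$. Put $\wh B_n=z^{-n/2}B_n$; for odd $n$ only norms of this expression will be used. A \emph{model} of a string of $n$ spins, $n$ even, is a function $X\wh B_n$ with $X\in GL_d(\cA)$. An \emph{elementary matrix} is a matrix $I+\psi e_{kl}$ with $k\ne l$, where $e_{kl}$ is a matrix unit. We call it a \emph{letter of order $s$} if $z^s\psi\in\cA$.

\begin{La}\label{model}
A model of a string, multiplied from the left by a letter of order $s$, is a model of an extension of this string by $2s$ spins.
\end{La}

\pf{Proof}
Let $\Delta=P'+zQ'$, where $P',Q'$ are complementary orthogonal projections of rank $m$, and let $X\in GL_d(\cA)$. Let $Q$ be the orthogonal projection onto $X(0)^{-1}\im Q'$, and put $P=I-Q$. Then $X'=\Delta X(P+z^{-1}Q)$ has no pole and has the same determinant as $X$. Thus $\Delta X=X'(P+zQ)$ with $X'\in GL_d(\cA)$.

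Now take diagonal $P',Q'$ with $Q'e_k=e_k$ and $Q'e_l=0$. Then
\[
I+\psi e_{kl}=z^{-s}(Q'+zP')^s(I+z^s\psi e_{kl})(P'+zQ')^s ,
\]
and we apply the preceding observation $2s$ times. $\Box$

\medskip
Let $A_\rho$ denote the annulus $\rho\le|z|\le1$.

\begin{La}\label{shadow}
Let $0<\rho'<\rho<1$. There is an integer $c_0$ such that for each integer $\mu\ge1$ there is an $L$ with the following property. Let $s$ be a sufficiently large integer, and let $\psi$ be holomorphic near $A_{\rho'}$ with $|\psi|\le e^s$ on $A_{\rho'}$. Then some product of at most $L$ letters of order $c_0s$ differs from $I+\psi e_{kl}$ by at most $e^{-\mu s}$ on $A_\rho$. All its partial products, and their inverses, have norm at most $e^{2s}$ on $A_\rho$.
\end{La}

\pf{Proof}
We begin with an algebraic fact. Let $\mathcal G$ be the subgroup of $SL_d(\BC[t_0,\dots,t_{\mu+1}])$ generated by the elementary matrices with entries $a$ and $at_j$, $a\in\BC$. It contains $SL_d(\BC)$. Conjugation by constants and multiplication show that $\mathcal G$ contains an element $I+X+\cdots$ for each traceless $X$ that is homogeneous of degree one. Here the dots stand for terms of higher degree. Taking group commutators and using $[sl_d,sl_d]=sl_d$, we get the same in each positive degree. By successive correction, every element of $SL_d(\BC[t_0,\dots,t_{\mu+1}])$ agrees with an element of $\mathcal G$ up to any given degree. Fix a word $g$ in the generators such that
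\[
g=I+\Big(\sum_{j=1}^{\mu+1}t_0^{j-1}t_j\Big)e_{kl}+(\mbox{terms of degree at least }\mu+2).
\]

Define $c$ by $(\rho'/\rho)^c=e^{-3}$, and put $p=\lceil cs\rceil$. Expand $\psi=\sum\psi_jz^j$, so that $|\psi_{-j}|\le e^s\rho'^{\,j}$. Put
\[
t_0=(\rho'/z)^p,\qquad t_j=t_0^{1-j}\sum_{jp\le n<(j+1)p}\psi_{-n}z^{-n}\quad(j\ge1).
\]
All $t_j$ have poles of order less than $2p$, and $|t_j|\le e^{-s}$ on $A_\rho$ for large $s$. Moreover $\psi=\psi_++\sum_{j\ge1}t_0^{j-1}t_j$, where $\psi_+$ has a pole of order less than $p$ and $|\psi_+|\le2e^s$ on $A_\rho$. The product $(I+\psi_+e_{kl})\,g(t_0,\dots,t_{\mu+1})$ differs from $I+\psi e_{kl}$ by $O(e^{-(\mu+1)s})$. The letters in $g$ are bounded on $A_\rho$ independently of $s$. So the lemma holds with any integer $c_0\ge2c+2$. $\Box$

\pf{Proof of Theorem \ref{flex}(ii)}
Put
\[
D(\beta)=\diag(\beta^{-1}I_m,\beta I_m),\qquad E(R)=\begin{bmatrix}I_m&R\\0&I_m\end{bmatrix}.
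\]
We shall build models close to $D(\beta)E(-R)$, where $\beta$ is small for large $y$ and $R$ approximates the given function. The errors made in realizing these models by spins change the function to be approximated. They are corrected at later stages.

\smallskip
\emph{Step 1. Auxiliary functions.} We may assume that $\eta\ge1$. Put
\[
w=\frac{\la+10i\eta}{\la-8i\eta},\qquad b=\frac{\la+10i\eta}{\la-10i\eta},\qquad v=\frac wb,\qquad\omega=bv^2 .
\]
The function $w$ maps $H_\eta$ onto the unit disc, and $w,b,v^{\pm1}\in\cA$. In $\BD$ we have $|b|<1<|v|\le5/4$, and $|b|=1$ on $\BT$. As $y\to\infty$, uniformly in $x$,
\[
\log|b|\sim-20\eta h,\qquad\log|v|\sim2\eta h,\qquad\log|z|\sim-2h .
\]
Fix $\rho_0<\rho<1$ so that the zero of $b$ lies in the disc $|z|<\rho_0$.

Consider the Laurent polynomials
\[
\Gamma=i(2-z-z^{-1})\big(a_0+a_1(z+z^{-1})+ia_2(z-z^{-1})\big),\qquad a_0,a_1,a_2\in\mathbb R .
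\]
They are purely imaginary on $\BT$ and satisfy $\Gamma'(1)=0$. Hence $\Re\Gamma=o(h)$ as $y\to\infty$. At a given point of the circle $|z|=\rho$ they take all complex values. So we can cover this circle by open arcs $I_1,\dots,I_p$ and find such polynomials $\Gamma_j$ with
\begin{equation}\label{arc}
|\omega e^{\Gamma_j}|\ge e^2\quad\mbox{on }I_j .
\end{equation}
Put $\Gamma_0=0$. Fix $\delta_1\ge2\eta$ so that for $y\ge\delta_1$ we have $|z|\ge\sqrt\rho$, $|w|\ge1/2$, and
\begin{equation}\label{slopes}
\log|b|\le-19\eta h,\quad\log|v|\le3\eta h,\quad\log|\omega|\le-15\eta h,\quad|\Re\Gamma_j|\le\eta h .
\end{equation}

Partition the circle $|z|=\rho$ into sets whose closures lie in $I_1,\dots,I_p$, respectively. For an even integer $\kappa$ and large $N$, convolve their indicators with the normalized kernel $\cos^{\kappa N}(\theta/2)$. This gives Laurent polynomials $\chi_1,\dots,\chi_p$ of degree at most $\kappa N/2$ with sum $1$. On the circle $|\chi_j|\le1$, and $|\chi_j|\le e^{-c_1\kappa N}$ off $I_j$, where $c_1>0$ depends only on the partition. By the maximum principle,
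\[
|\chi_j|\le\max(|z|/\rho,\ \rho/|z|)^{\kappa N/2}\qquad(z\ne0).
\]
Fix $\kappa$ so large that
\begin{equation}\label{kappa}
\rho^{\kappa/4}\le e^{-6},\qquad e^{3-c_1\kappa}\le|\omega e^{\Gamma_j}|^2\quad\mbox{on }|z|=\rho .
\end{equation}

The construction depends on a compact segment $\ell$ of the line $y=\delta_1$ and on $\ve\in(0,1)$. Both are chosen in Step 5. Fix $r\in[1/2,1)$ such that $r^{-4}\le e^\ve$ and $|w|<r$ on $\ell$. The stages are labelled by $N=N_0,2N_0,4N_0,\dots$, where $N_0$ is large and may depend on all the data. \emph{Constants denoted by $C$, $c$, $C_1$, $\Lambda$ depend only on $m$ and $\eta$.}

\smallskip
\emph{Step 2. The induction hypothesis.} Extend the given string to a nondegenerate one of even length $n_*$. On the closed disc $\Omega=\{|w|\le r\}\subset H_\eta$ take a holomorphic invertible $X_0$ such that $X_0\wh B_{n_*}\Phi$ has zero upper block. Contracting $\Omega$ to a point, we write $X_0$ as a finite product of functions close to $I$, and hence of exponentials. Approximating the exponents by polynomials, we find $X_*\in GL_d(\cA)$ as close to $X_0$ on $\Omega$ as we wish. So the model $M_*=X_*\wh B_{n_*}$ satisfies
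\begin{equation}\label{start}
M_*\Phi=\col(\vp_0(w),I)\,\Theta\quad\mbox{on }\Omega ,
\end{equation}
where $\vp_0$ is holomorphic, $\|\vp_0\|\le1$, and $\Theta$ is meromorphic with $\|\Theta\|\le\|M_*\|\,\|\Phi\|$.

Let $G_N$ be holomorphic near $A_\rho$, with $\|G_N-I\|\le1/4$ on $A_\rho$. We associate with it the linear fractional transform
\[
f_N(z,w)=G_N(z)[\vp_0(w)],\qquad z\in A_\rho,\quad|w|\le r ,
\]
in which $z$ and $w$ are independent variables. Then $\|f_N\|\le3$. For a function $f=\sum f_{lk}w^lz^k$ of this kind, let $\Pi_Nf$ be the sum of the terms with $l<2N$ and $k>-\kappa N$, evaluated at $w=w(z)$. Put $\|f\|_\infty=\sup\|f\|$. By Cauchy's estimates, $\|f_{lk}\|\le\|f\|_\infty r^{-l}\rho^{-k}$ for $k<0$, and $\|\sum_{k\ge0}f_{lk}z^k\|\le C\|f\|_\infty r^{-l}$ in $\overline\BD$. Therefore $\Pi_Nf$ and $\Pi_{2N}f$ are bounded by
\begin{equation}\label{trunc}
\|f\|_\infty e^{CN}\ \mbox{ on }A_{\rho_0},\qquad\|f\|_\infty e^{2\ve N}|v|^{4N}\ \mbox{ on }\BT .
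\end{equation}

At the beginning of stage $N$ we shall have a nondegenerate string with a model equal on $A_\rho$ to
\begin{equation}\label{hyp}
D(\omega^N)E(-\Pi_Nf_{N/2})\,G_NM_*,\qquad\|G_N-G_{N/2}\|\le e^{-\Lambda N}.
\end{equation}
Here $\Lambda$ is a large constant and $G_{N_0/2}=I$. For large $N_0$ all $G_N$ are then within $1/4$ of $I$.

The matrix $E(R)$ is a product of $m^2$ elementary matrices. The matrix $D(\gamma)$ is a product of $6m$ elementary matrices with entries $\pm\gamma^{\pm1}$ and $\pm1$. To obtain (\ref{hyp}) for $N_0$, factor $D(\omega^{N_0})E(-\Pi_{N_0}\vp_0)$ in this way, truncate the negative parts of the Laurent series of the entries far enough, and apply Lemma \ref{model}. Then make the string nondegenerate by an arbitrarily small perturbation of the new spins, keeping the factor $X$ of the model.

\smallskip
\emph{Step 3. The exact moves of stage $N$.} Write
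\[
\Pi_{2N}f_N-\Pi_Nf_{N/2}=\Psi_0+\Psi .
\]
Here $\Psi$ consists of the terms of $f_N$ with $l<2N$ and $-2\kappa N<k\le-\kappa N$. The function $\Psi_0$ consists of the terms with $2N\le l<4N$ and $k>-2\kappa N$, together with $\Pi_N(f_N-f_{N/2})$. For large $\Lambda$, by (\ref{trunc}), this last summand is at most $e^{-4N}\min(1,|\omega|^{2N})$ on $A_{\rho_0}$. Put $\Psi_j=\chi_j\Psi$ for $j\ge1$, and $\beta_j=\omega^Ne^{N\Gamma_j}$ for $j\ge0$. We claim that there is a $\rho'\in(\rho_0,\rho)$, depending only on $m$ and $\eta$, such that
\begin{equation}\label{claim}
\|\Psi_j/\beta_j^2\|\le e^{2\ve N}\quad\mbox{on }A_{\rho'}\qquad(0\le j\le p).
\end{equation}

Since $|w|/r\le5/2$, we have $\|\Psi\|\le e^{2N}|\rho/z|^{\kappa N}$ on $A_\rho$. By (\ref{kappa}),
\begin{equation}\label{small}
\|\Psi_j\|\le e^{-4N}\quad\mbox{on }A_{\sqrt\rho}\qquad(j\ge1).
\end{equation}
On $\BT$ we have $|\beta_j|^2=|v|^{4N}\ge1$ and $|w|=|v|$, so the bound in (\ref{claim}) holds there for all $j$. Next consider the circle $|z|=\rho$. For $j\ge1$ we get $\|\Psi_j/\beta_j^2\|\le e^{-N}$, from (\ref{arc}) on $I_j$ and from (\ref{kappa}) off $I_j$. For $j=0$ we use that on this circle
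\[
|w|^l/|\omega|^{2N}=|b|^{l-2N}|v|^{l-4N}\le e^{-cN}\qquad(2N\le l<4N).
\]
Thus all $\Psi_j/\beta_j^2$ are bounded by $e^{2\ve N-cN}$ on $|z|=\rho$, with some $c>0$. They are bounded by $e^{CN}$ on $|z|=\rho_0$. The three circles theorem gives (\ref{claim}) for $\rho'$ close to $\rho$.

Starting from $D(\omega^N)E(-\Pi_Nf_{N/2})$, we now multiply from the left as follows. For $j=0,\dots,p$ in turn:
\begin{itemize}
\item change $\omega^N$ into $\beta_j$ by factors $D(e^{t\Gamma_j})$ with $0\le t\le\ve N$;
\item apply $E(-\Psi_j/\beta_j^2)$, which adds $\Psi_j$ to $R$ in $D(\beta_j)E(-R)$;
\item change $\beta_j$ back into $\omega^N$ by the inverses of the first factors.
\end{itemize}
Finally, change $\omega^N$ into $\omega^{2N}$ by factors $D(\omega^k)$ with integers $0\le k\le\ve N$. After at most $C/\ve$ moves we reach $D(\omega^{2N})E(-\Pi_{2N}f_N)$. Each move is a product of at most $C$ elementary matrices with entries bounded on $A_{\rho'}$ by $e^s$, where $s=\lceil C\ve N\rceil$.

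Each intermediate state has the form $Y=D(\beta)E(-R)$ with $\beta=\omega^ke^{t\Gamma_j}$, $N\le k\le2N$ and $0\le t\le N$. On $\BT$ we have $1\le|\beta|\le|v|^{4N}$. By (\ref{trunc}) and (\ref{claim}),
\begin{equation}\label{Y1}
\|Y^{\pm1}\|\le e^{CN}\ \mbox{ on }A_\rho,\qquad\|Y^{-1}\|\le e^{C\ve N}|v|^{4N}\ \mbox{ on }\BT .
\end{equation}
On $\ell$, with $w=w(z)$, we have $\|f_N-R\|\le e^{C\ve N}|w|^{2k}$. Indeed, the tail of the series in $w$ begins at $l=2N$, and it begins at $l=4N$ by the time $k>N$. All other errors are $O(e^{-4N})$ by (\ref{kappa}) and (\ref{small}), and $e^{-4N}\le|w|^{4N}$ on $\ell$. Since $|w|^2/|\omega|=|b|$, the inequalities (\ref{slopes}) yield
\begin{equation}\label{Y2}
\|Y\col(f_N,I)\|\le\|f_N-R\|/|\beta|+|\beta|\le e^{C\ve N-14\eta Nh}\quad\mbox{on }\ell .
\end{equation}

\smallskip
\emph{Step 4. Realization by spins.} Replace each elementary matrix in Step 3 by the product of letters from Lemma \ref{shadow}, and extend the string by Lemma \ref{model}. All exact partial products and their inverses are bounded by $e^{CN}$ on $A_\rho$. So the error of one replacement, moved to the right and absorbed into $G_N$, is at most $e^{CN-\mu s}$. Choose $\mu$, depending only on $m,\eta,\ve$, so that the sum of these errors is less than $\frac12e^{-2\Lambda N}$. At the end of the stage, perturb its spins as in Step 2 to make the string nondegenerate. We take the perturbation so small that (\ref{hyp}) holds for $2N$ and the estimates below are preserved.

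This defines an infinite nondegenerate spin sequence. For large $N$, the indices $n$ of stage $N$ satisfy
\begin{equation}\label{length}
n\le L'N,\qquad L'=L'(m,\eta,\ve).
\end{equation}

After each letter of stage $N$ the model has the form $X\wh B_n=ZYGM_*$ on $A_\rho$. Here $Y$ is one of the states of Step 3, $\|Z^{\pm1}\|\le e^{C\ve N}$, and $\|G-G_N\|\le e^{-2\Lambda N}$. As $\wh B_n$ is unitary on $\BT$, (\ref{Y1}) gives
\[
\|X^{-1}\|\le e^{C\ve N}|v|^{4N}
\]
on $\BT$. Since $v^{-1}\in\cA$, this holds throughout $\overline\BD$. Combine it with (\ref{slopes}), (\ref{start}), (\ref{Y1}) and (\ref{Y2}). The contribution of $G-G_N$ is negligible for large $\Lambda$, and we get
\begin{equation}\label{B1}
\|\wh B_n\|\le e^{CN}\ \mbox{ on }A_\rho,\qquad\|\wh B_n\Phi\|\le e^{C\ve N-2Nh}\|\Phi\|\ \mbox{ on }\ell .
\end{equation}
One letter adds at most $C\ve N$ spins, and one spin increases these norms by a factor of at most $\rho^{-1/2}$. So (\ref{B1}) holds for all $n$ in stage $N$. Since $\|\wh B_n\|=1$ on $\BT$, the three circles theorem gives $\log\|\wh B_n\|\le CN\log(1/|z|)$ on $A_\rho$. Therefore
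\begin{equation}\label{B2}
\log\|\wh B_n\|\le C_1Nh\qquad(y\ge\delta_1).
\end{equation}

\smallskip
\emph{Step 5. Summability.} The constant $C_1$ does not depend on $\ell$ or $\ve$. The integral of $h$ over the line $y=\delta_1$ equals $\pi$. So we can choose $\ell$ with
\[
\frac{C_1+1}\pi\int_\ell h\,dx>C_1+\frac23 .
\]
Then choose $\ve$ so small that (\ref{B1}) gives $\|\wh B_n\Phi\|\le e^{-Nh}\|\Phi\|$ on $\ell$.

Let $u$ be the Poisson integral, for $H_{\delta_1}$, of the function equal to $h$ on $\ell$ and to $0$ elsewhere. Then $u/h\to\pi^{-1}\int_\ell h\,dx$ as $y\to\infty$, uniformly in $x$. Hence $C_1h-(C_1+1)u\le-h/2$ on some half plane $H_{\delta_2}\subset H_{\delta_1}$.

Fix a point $\la\in H_{\delta_2}$ which is not a pole. Take a large half disc in $H_{\delta_1}$ that contains $\la$ and has $\ell$ on its diameter. Take a polynomial $q$ with $q(\la)\ne0$ such that $q\Phi$ is holomorphic on the closed half disc. By (\ref{B2}), the subharmonic function $\log\|q\wh B_n\Phi\|-C_1Nh$ is bounded above there by a number independent of $n$. On $\ell$ this bound improves by $(C_1+1)Nh$. Estimate its value at $\la$ by harmonic measure, let $n\to\infty$, and then let the half disc exhaust $H_{\delta_1}$. We obtain
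\[
\limsup_{n\to\infty}N^{-1}\log\|\wh B_n\Phi(\la)\|\le C_1h-(C_1+1)u\le-h/2 .
\]

Finally, $\|W_n\Phi\|=|1+\la^{-2}|^{n/2}\|\wh B_n\Phi\|$. By (\ref{length}), the logarithm of the first factor is at most $L'Nh/(2y)$, which is at most $Nh/4$ for $y\ge2L'$. Put $\delta=\max(\delta_2,2L')$. This number depends only on $m$ and $\eta$. At each point of $H_\delta$ other than a pole, for large $n$,
\[
\|W_n\Phi\|\le e^{-Nh/5}\le e^{-nh/(5L')} .
\]
Thus (\ref{weyl}) holds on $H_\delta$. $\Box$

\end{document}
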